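\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cstar}{\C^\times}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Instantons on $S^3\times S^1$]{Elliptic fibrations, gerbes and the topology of instanton moduli spaces on $S^3\times S^1$}
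\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C07, 58D27, 32G13}

\begin{abstract}
We show that the moduli space of irreducible instantons on $S^3\times S^1$ is non-empty and connected for every compact, simple, simply connected structure group and every positive charge. This answers a question of Witten. We also show that its fundamental group is infinite cyclic for $SU(n)$, $n\geq 3$, in every charge, and for all non-symplectic groups in charge at least two.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we use the elliptic fibration of the Hopf surface, and a gerbe on its base, to study the topology of moduli spaces of instantons on $S^3\times S^1$. Give $S^3\times S^1$ a product of round metrics of any radii and let $K$ be a compact, simple, simply connected Lie group. Write $M(K,k)$ for the space of gauge equivalence classes of anti-self-dual $K$ connections of charge $k$ which are irreducible, meaning that their stabiliser is the centre of $K$.

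In \cite{Wit} Witten gave evidence that the sigma model with target $M(SU(n),k)$ is dual to string theory on $AdS_3\times S^3\times S^3\times S^1$. The comparison depends on the low dimensional topology of the moduli space. The general theorem of Taubes \cite{Tau} describes this topology only in the limit $k\to\infty$. Witten asks whether the moduli spaces are connected \cite[\S2.1.4]{Wit}, and whether the theta angle of the sigma model can disappear for small $k$ \cite[\S2.1.2]{Wit}. The general problem of finding the fundamental groups of instanton moduli spaces is posed in \cite[Question 25]{BGR}.

We prove that $M(K,k)$ is non-empty and connected for every $K$ and every $k\geq1$ (Theorem \ref{th:conn}). We then prove that $\pi_1M(K,k)\cong\Z$ when $K$ is not symplectic and $k\geq 2$, and also when $K=SU(n)$, $n\geq3$, and $k=1$ (Theorem \ref{th:pi1}). The symplectic groups here include $SU(2)$ and $Spin(5)$. Lastly we show that for $SU(n)$, $n\geq3$, the theta angle is present in every charge (Theorem \ref{th:theta}).

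In \cite{BH} Braam and Hurtubise studied $SU(2)$ instantons on the Hopf surface by restricting them to the elliptic fibres, and Moraru \cite{Mor} extended their method to higher rank. Gasparim \cite{Gas} proved connectedness for $SU(2)$. Ballico and Gasparim \cite{BG} showed that stable vector bundles of any rank can be deformed to be regular on every fibre, which is the first step of Section \ref{sec:conn} in the case of $SU(n)$.

For a general group we use the description of bundles on an elliptic curve due to Looijenga \cite{Loo} and to Friedman, Morgan and Witten \cite{FMW, FM}. It attaches to a general instanton a rational curve in a weighted projective space. Following Donagi and Gaitsgory \cite{DG}, we regard the bundles with a given curve as the trivialisations of a gerbe, and we count their components as Ng\^o \cite{Ngo} does for Hitchin fibres. The fundamental group requires two further arguments. A monodromy calculation shows that it has at most two generators. One of these is then removed by observing that the hyperplane class of the space of curves pulls back to the integral of the Pontrjagin class over an elliptic fibre, and that this fibre is a boundary in $S^3\times S^1$.

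\section{Preliminaries}

Let $G$ be the complexification of $K$. We write $T$ for a maximal torus of $G$, $W$ for the Weyl group, $Q$ for the coroot lattice, $r$ for the rank and $h$ for the dual Coxeter number. Let $c$ be the generator of $H^4(BG,\Z)$ which defines the charge. We fix $k\geq 1$ and put $M=M(K,k)$.

\subsection{The Hopf surface}
\label{sec:hopf}

Let $X=(\C^2-0)/q^{\Z}$ with $0<q<1$. The metric $|dz|^2/|z|^2$ is Gauduchon and, up to scale, every product of round metrics on $S^3\times S^1$ has this form. The projection $\pi\colon X\to\PP^1$ is a principal bundle for the elliptic curve $E=\Cstar/q^{\Z}$. We write $F$ for any of its fibres.

Recall \cite{BH} that the fibres are the only irreducible curves in $X$ and that the canonical bundle is $\cO(-2F)$. The group $\Pic(X)$ is $\Cstar$, the degree of the line bundle labelled by $\lambda$ is proportional to $\log|\lambda|$, and restriction to a fibre identifies $\Pic^0(E)$ with the quotient of $\Pic(X)$ by the powers of $\cO(F)$. Note also that $H^2(X,\Z)=0$.

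The Kobayashi--Hitchin correspondence \cite{Buc, LT} identifies $M$ with the moduli space of stable holomorphic $G$ bundles of charge $k$ whose automorphism group is the centre. The Kuranishi spaces of these bundles are charts for $M$. Stability is an inequality imposed on the reductions to proper parabolic subgroups defined away from a finite set, so a bundle with no such reduction is stable.

If $P\in M$ then $H^0(X,\ad P)=0$. By Serre duality $H^2(X,\ad P)$ and $H^2(X,\ad P(-F))$ are dual to $H^0(X,\ad P(-2F))$ and $H^0(X,\ad P(-F))$, so both vanish. Hence $M$ is a complex manifold, of dimension $2hk$ by Riemann--Roch, and for every fibre the restriction map
\begin{equation}
\label{eq:onto}
H^1(X,\ad P)\to H^1(F,\ad P|_F)
\end{equation}
is onto. In other words the Kuranishi family of $P$ restricts to a versal family on every fibre.

\subsection{Bundles on an elliptic curve}
\label{sec:elliptic}

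Let $A=\Pic^0(E)\otimes Q$. A point $a\in A$ defines a $G$ bundle $\xi_a$ on $E$ with a flat unitary connection, and the coarse moduli space of semistable $G$ bundles is $A/W$ \cite{FM, Las}. By \cite{Loo, BS} the $W$ invariant theta functions on $A$, graded by level, form a polynomial ring on generators of levels $m_0=1,m_1,\dots,m_r$. Here $m_1,\dots,m_r$ are the coefficients of the coroot of the highest root. So $A/W$ is the space underlying the orbifold
$$
\cP=\PP(m_0,\dots,m_r).
$$
Any $r$ of the weights are coprime, so $\cP$ has no isotropy in codimension one.

We need the standard local model for families of semistable bundles \cite{FM, LN}. Let $H$ be the automorphism group of $\xi_a$. It is reductive, with maximal torus $T$, and its roots are the roots $\alpha$ with $\alpha(a)=0$. For $x\in\fh$ let $\xi_{a,x}$ be obtained by adding $x\,d\bar w$ to the $\bar\partial$ operator of $\xi_a$, where $w$ is a flat coordinate on $E$. On an $H$ invariant neighbourhood of $0\in\fh$ this family has the following properties. It is everywhere versal and contains all the semistable bundles lying over $[a]\in A/W$. The isomorphisms $\xi_{a,x}\to\xi_{a,y}$ are the elements of $H$ conjugating $x$ to $y$. The map to $A/W$ is the quotient $\fh\to\fh/\!/H=\ft/W_a$, where $W_a$ is the stabiliser of $a$.

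Coroots are primitive in $Q$, so the reflection $s_\alpha$ fixes $a$ exactly when $\alpha(a)=0$. The Weyl group of the identity component $H^\circ$ therefore contains every reflection in $W_a$. It follows that $H/H^\circ$ acts freely in codimension one on the affine space $\fc=\fh/\!/H^\circ$. An orbifold without isotropy in codimension one is determined by its underlying space, so the pairs $(\fc,H/H^\circ)$ are charts of $\cP$. In this way a family of semistable bundles has a {\em classifying map} to $\cP$.

A semistable bundle $\xi$ is {\em regular} if $\dim H^0(E,\ad\xi)=r$. In the local model this says that $x$ lies in the set $\fh^{\reg}$ of regular elements. We use the following results of Kostant \cite{Kos} (see also \cite{DG, Ngo}). The complement of $\fh^{\reg}$ has codimension at least three. The map $\fh^{\reg}\to\fc$ is a submersion with a section, and
\begin{equation}
\label{eq:kostant}
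H^\circ\times\fh^{\reg}\to\fh^{\reg}\times_{\fc}\fh^{\reg}
\end{equation}
is a surjective submersion. The centralisers in $H^\circ$ of regular elements form a smooth family of abelian groups.

In a versal family on $E$ the unstable bundles of Harder--Narasimhan type $\mu$ have codimension $2\rho(\mu)$, where $\rho$ is the sum of the fundamental weights \cite{AB}. The coweight $\mu$ is dominant and non-zero. Some fundamental weight is a character of the Harder--Narasimhan parabolic, and it takes a positive integer value on $\mu$. So $2\rho(\mu)\geq2$. Thus {\em the bundles in a versal family which are not regular form an analytic subset of codimension at least two}.

Let $\cP_0\subset\cP$ be the image of the points of $A$ with trivial stabiliser. The $W$ covering of $\cP_0$ makes $Q$ into a local system on $\cP_0$. Let $\Delta\subset\cP$ be the image of the walls $\alpha(a)=0$, and call a point of $\Delta$ {\em simple} if $W_a=\{1,s_\alpha\}$. The points of $\cP$ which are neither simple nor in $\cP_0$ form a closed subset of codimension at least two.

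\subsection{Integrating over a fibre}
\label{sec:integrate}

For $0\neq e\in\Pic^0(E)$ consider the divisor of the determinant of the $\bar\partial$ operator on $\ad\xi\otimes e$. In the local model its equation is the determinant of $\ad x$ on the sum of the root spaces with $\alpha(a)+e=0$. So it is the pull-back of a divisor $D_e$ on $\cP$ whose preimage in $A$ is $\sum_\alpha\{\alpha(a)+e=0\}$. The form $\sum_\alpha\alpha\otimes\alpha$ is $2h$ times the basic form, and hence $D_e$ has degree $2h$.

The stack of all $G$ bundles on $E$ has the homotopy type of $\mathrm{Map}(E,BG)$ \cite{AB}. Its second integral cohomology is infinite cyclic, generated by $\int_Ec$. Removing the unstable bundles does not change this group, because they have codimension at least two. By the families index theorem the determinant divisor has class $2h\int_Ec$. Dividing by $2h$, we see that the classifying map $f$ of any family of semistable bundles on $E$ satisfies
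\begin{equation}
\label{eq:theta}
f^*c_1(\cO_{\cP}(1))=\int_Ec
\end{equation}
in integral cohomology.

Now let $P$ be a $G$ bundle on $X$ which is semistable on every fibre, and suppose that on some fibre it gives a point of $\cP_0$. Translations of $E$ act trivially on $A$, so the local classifying maps patch together to a map $f_P\colon\PP^1\to\cP$. Choose $e$ so that $D_e$ does not contain the image of $f_P$, and extend $e$ to a line bundle $L$ on $X$. Then $\pi_*(\ad P\otimes L)=0$, and $R^1\pi_*(\ad P\otimes L)$ is a torsion sheaf of length $2h\deg f_P$. By Riemann--Roch $-\chi(\ad P\otimes L)$ is $2h$ times the charge. So {\em the degree of $f_P$ is the charge of $P$}.

\section{The gerbe of a classifying map}

\subsection{The space of maps}
\label{sec:maps}

Let $V=\bigoplus_iH^0(\PP^1,\cO(km_i))$, with $\Cstar$ acting with weights $m_i$. A map $\PP^1\to\cP$ of degree $k$ is the $\Cstar$ orbit of a tuple in $V$ with no common zero. Let $B$ be the set of such maps whose image meets $\cP_0$. The action on the corresponding tuples is free, so $B$ is a connected complex manifold carrying a $\Cstar$ bundle. We write $\eta\in H^2(B,\Z)$ for its Chern class. With the appropriate sign, $\eta$ is the pull-back of $c_1(\cO_\cP(1))$ under evaluation at any point of $\PP^1$.

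Let $B_0\subset B$ consist of the maps which leave $\cP_0$ only at simple points of $\Delta$ and are transverse to $\Delta$ there. The value and first derivative of an element of $V$ at any point can be prescribed freely, so $B_0$ is a non-empty Zariski open set.

For $f\in B$ let $W_f\subset W$ be the monodromy group of the $W$ covering of $f^{-1}(\cP_0)$. We claim that
\begin{equation}
\label{eq:full}
W_f=W\quad\text{for all } f\in B_0 .
\end{equation}
To see this let $\Omega\subset\C^{r+1}-0$ be the preimage of $\cP_0$ and put
$$
\cU=\{(f,z)\in V\times\C\mid f(z)\in\Omega\}.
$$
Taylor expansion at $z$ identifies $\cU$ with the product of $\Omega$ and an affine space. Let $V_0\subset V$ consist of the tuples which define a map in $B_0$ sending $\infty$ into $\cP_0$, and let $\cU_0$ be the part of $\cU$ over $V_0$. Then $\cU_0\to V_0$ is a fibre bundle with fibre $\C-f^{-1}(\Delta)$.

The fundamental group of this fibre has normal image in $\pi_1(\cU_0)$, and $\pi_1(\cU_0)$ maps onto $\pi_1(\cU)=\pi_1(\Omega)$ and hence onto $W$. So $W_f$ is normal in $W$. Every component of $\Delta$ is ample and is therefore crossed by $f$, so $W_f$ contains a reflection from each conjugacy class. This proves \eqref{eq:full} for $f\in V_0$, and the general case follows by a change of coordinate on $\PP^1$.

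\subsection{Lifting a map to a bundle}
\label{sec:gerbe}

Fix $f\in B$. To an open set $U\subset\PP^1$ attach the groupoid of $G$ bundles on $\pi^{-1}(U)$ which are regular on every fibre and have classifying map $f|_U$.

These groupoids form a gerbe on $\PP^1$. Indeed, over a small disc we can trivialise $\pi$, lift $f$ to a chart $\fc$ and compose with a section of $\fh^{\reg}\to\fc$, which produces an object. Any two objects are locally given by maps to $\fh^{\reg}$. Their projections to $\fc$ differ by a constant element of $H/H^\circ$, and after conjugating by a representative of this element, \eqref{eq:kostant} shows that the objects are locally isomorphic.

A local automorphism of an object is a holomorphic map to $H$ centralising the given map to $\fh^{\reg}$. Over $\cP_0$ the centraliser is a maximal torus, so the automorphism takes values in $H^\circ$. The sheaves of automorphisms are therefore abelian, and they glue to a sheaf $\cJ$ on $\PP^1$. The exponential map gives an exact sequence
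\begin{equation}
\label{eq:exp}
0\to\Lambda\to\fj\to\cJ\to\Pi\to0 .
\end{equation}
Here $\fj$ is a holomorphic vector bundle of rank $r$, the sheaf $\Lambda$ restricts to the local system $Q$ on $f^{-1}(\cP_0)$, and $\Pi$ is the skyscraper sheaf of component groups of the centralisers. We write $\cJ^\circ$ for the image of $\fj$.

Since $H^2(\PP^1,\fj)$ and $H^3(\PP^1,\Lambda)$ vanish, so do $H^2(\PP^1,\cJ^\circ)$ and $H^2(\PP^1,\cJ)$. The gerbe is therefore trivial. So {\em every $f\in B$ is the classifying map of a bundle on $X$ which is regular on every fibre, and $H^1(\PP^1,\cJ)$ acts simply transitively on the isomorphism classes of such bundles}. We call these bundles the {\em lifts} of $f$. They have charge $k$ by Section \ref{sec:integrate}.

\subsection{Stability of the lifts}
\label{sec:stable}

Suppose that a lift $P$ of $f$ has a reduction, away from a finite set, to a parabolic subgroup with Weyl group $W'$. The complement of a finite set in $X$ has no second cohomology, so the line bundles associated to the reduction have degree zero on a general fibre $F$.

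On such a fibre $P$ is $\xi_a$, where $a$ has trivial stabiliser, and the reduction is a holomorphic section of a flat unitary bundle of flag manifolds. The degree of a suitable associated line bundle is the integral of the pull-back of the fibrewise K\"ahler form. This integral vanishes only if the section is parallel, that is, given by a fixed point of the holonomy. No root is trivial on the holonomy, so its fixed points are the $T$ fixed points, which form the set $W/W'$. Letting $F$ vary we find that $W_f$ fixes a point of $W/W'$.

It follows that $P$ is stable if $W_f=W$. If $G=SL(n,\C)$ it is enough that $W_f$ be transitive on $\{1,\dots,n\}$, and the vector bundle associated to $P$ then has no subsheaves of rank strictly between $0$ and $n$.

An automorphism of $P$ acts on a general fibre by an element $t\in T$. Its conjugacy class is constant because $X$ is compact, so $t$ is locally constant and is fixed by $W_f$. If $W_f=W$ then $\alpha^\vee(\alpha(t))=1$ for every root $\alpha$. Coroots are injective because $G$ is simply connected, so $t$ is central. Thus {\em if $W_f=W$ then every lift of $f$ lies in $M$}.

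\section{Connectedness}
\label{sec:conn}

\subsection{The map to $B$}

Let $M_1\subset M$ be the set of bundles $P$ which are regular on every fibre and for which $f_P$ meets $\cP_0$. By \eqref{eq:onto} and Section \ref{sec:elliptic}, the pairs $(P,z)$ with $P$ not regular on $\pi^{-1}(z)$ form an analytic subset of $M\times\PP^1$ of codimension at least two. Its projection to $M$ is analytic and nowhere dense. Among the remaining bundles, those for which $f_P$ misses $\cP_0$ also form a nowhere dense analytic subset, by \eqref{eq:onto} applied to a single fibre. So $M_1$ is open and dense in $M$, and we have a holomorphic map
$$
\psi\colon M_1\to B,\qquad \psi(P)=f_P .
$$

In the local model $R^1\pi_*\ad P$ is the cokernel of $\ad x$ on $\fh$, which for regular $x$ is the tangent space to $\fc$. Hence $R^1\pi_*\ad P=f_P^*T\cP$, and the differential of $\psi$ is the natural map
$$
H^1(X,\ad P)\to H^0(\PP^1,R^1\pi_*\ad P)=T_{f_P}B .
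$$
This map is onto by the Leray spectral sequence, so $\psi$ is a submersion.

Put $M_0=\psi^{-1}(B_0)$. It is obtained from $M$ by removing nowhere dense analytic subsets in succession, so it is dense. By \eqref{eq:full} and Section \ref{sec:stable}, the fibre of $\psi$ over $f\in B_0$ is the set of all lifts of $f$, which is non-empty.

\subsection{The fibres}
\label{sec:fibres}

Let $f\in B_0$. At a point $z\in f^{-1}(\Delta)$ the group $H$ is connected and has a single pair of roots $\pm\alpha$. The centraliser of a regular nilpotent element is the product of $\C$ with the kernel of $\alpha\colon T\to\Cstar$. So $\Pi_z$ is the group of components of this kernel, and
\begin{equation}
\label{eq:stalk}
\Lambda_z=\{\lambda\in Q\mid\alpha(\lambda)=0\}.
\end{equation}
By Poincar\'e duality and \eqref{eq:full}, the group $H^2(\PP^1,\Lambda)=H^2_c(f^{-1}(\cP_0),Q)$ is the group of coinvariants $Q_W$. From \eqref{eq:exp} we obtain exact sequences
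\begin{gather*}
H^1(\PP^1,\Lambda)\to H^1(\PP^1,\fj)\to H^1(\PP^1,\cJ^\circ)\to Q_W\to0,\\
H^0(\PP^1,\Pi)\to H^1(\PP^1,\cJ^\circ)\to H^1(\PP^1,\cJ)\to0 .
\end{gather*}

Suppose first that $K$ is not symplectic. Then every root $\alpha$ takes the value $1$ on some $\lambda\in Q$. This implies that $\Pi=0$. It also implies that $Q_W=0$, since $\alpha^\vee=\lambda-s_\alpha\lambda$. Hence
\begin{equation}
\label{eq:torus}
H^1(\PP^1,\cJ)=H^1(\PP^1,\fj)/\Gamma_f ,
\end{equation}
where $\Gamma_f$ is the image of $H^1(\PP^1,\Lambda)$.

If $K$ is symplectic then $Q_W=\Z/2$, generated by the coroot of a long root $\alpha$. Choose a point $z$ where $f$ crosses a wall of $\alpha$. The element $\alpha^\vee(-1)$ is central in $H$, so it defines a section of $\cJ$ near $z$. On a punctured disc about $z$ it has the multivalued logarithm $\alpha^\vee/2$, which changes by $\alpha^\vee$ on going round $z$. The composite $\Pi_z\to H^1(\PP^1,\cJ^\circ)\to Q_W$ therefore takes its class to the generator.

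In both cases $H^1(\PP^1,\fj)\to H^1(\PP^1,\cJ)$ is onto. Regluing one lift by the exponentials of \v Cech cocycles gives a holomorphic map from the vector space $H^1(\PP^1,\fj)$ onto $\psi^{-1}(f)$, so this fibre is connected. Thus $M_0\to B_0$ is an open surjection with connected fibres and connected base. It follows that $M_0$ is connected, and so is its closure $M$. This establishes

\begin{theorem}
\label{th:conn}
Let $K$ be a compact, simple, simply connected Lie group and let $k\geq1$. Then the moduli space $M(K,k)$ of irreducible instantons on $S^3\times S^1$ is non-empty and connected.
\end{theorem}

\section{The fundamental group}

Throughout this section $K$ is not symplectic. In particular $r\geq2$.

For $f\in B_0$ let $C\to\PP^1$ be the pull-back of $A\to\cP$. It is a smooth curve with an action of $W$. Near a branch point we can take the non-central part of $x$ to be $\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$, whose eigenvalues are $\pm\sqrt z$. Together with \eqref{eq:stalk} this shows that $\fj$ and $\Lambda$ are the $W$ invariant parts of the direct images of $\cO_C\otimes\ft$ and of the constant sheaf $Q$. Hodge theory on $C$ then shows that $\Gamma_f$ is a lattice of full rank in $H^1(\PP^1,\fj)$.

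By \eqref{eq:torus} the fibres of $M_0\to B_0$ are therefore compact tori, with fundamental groups $\Gamma_f$. A submersion with compact connected fibres is locally trivial, so $M_0\to B_0$ is a fibre bundle.

\subsection{A criterion}
\label{sec:criterion}

Suppose that we have an open set $B'$, with $B_0\subset B'\subset B$, and that the following hold for every prime $p$.
\begin{enumerate}
\item[(a)] The space $B'$ is simply connected and $\eta$ is non-zero in $H^2(B',\F_p)$.
\item[(b)] Every $f\in B'$ has a lift in $M$.
\item[(c)] The elements of $\Hom(\Gamma_f,\F_p)$ which are invariant under $\pi_1(B_0,f)$ form a space of dimension at most two.
\end{enumerate}
We will show that $\pi_1(M)\cong\Z$. Put $M'=\psi^{-1}(B')$, so that $M'\to B'$ is a surjective submersion.

The first step is an argument of Nori \cite{Nor}. Let $U\subset B'$ be open, connected and simply connected. The preimage of $U\cap B_0$ is connected, and it is the complement of a nowhere dense analytic subset of $\psi^{-1}(U)$. So $\psi^{-1}(U)$ is connected and $\pi_1(\psi^{-1}(U\cap B_0))$ maps onto its fundamental group. The group $\pi_1(U\cap B_0)$ is normally generated by meridians of the missing divisors. Using local sections of $\psi$, each meridian lifts to a loop which is contractible in $\psi^{-1}(U)$. The homotopy sequence of the fibre bundle now shows that
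\begin{equation}
\label{eq:nori}
\Gamma_f\to\pi_1(\psi^{-1}(U))\quad\text{is onto for } f\in U\cap B_0 .
\end{equation}

Taking $U=B'$ we see that $\pi_1(M')$ is abelian and finitely generated. Taking $U$ to be a small ball we see that $\psi_*\F_p=\F_p$ on $B'$, and that a section of $R^1\psi_*\F_p$ over $B'$ is determined by its restriction to $B_0$. By (c) the space of such sections has dimension at most two. The Leray spectral sequence gives an exact sequence
\begin{equation}
\label{eq:leray}
0\to H^1(M',\F_p)\to H^0(B',R^1\psi_*\F_p)\to H^2(B',\F_p)\to H^2(M',\F_p).
\end{equation}

We claim that $\psi^*\eta=0$. Let $\widetilde M\to M'$ be the space of instantons framed at a point of $X$. It is a principal bundle for the adjoint group of $K$, and there is a universal $K$ bundle on $\widetilde M\times X$ \cite[\S5.1]{DK}. Applying \eqref{eq:theta} to the restriction of this bundle to $\widetilde M\times F$, we find that the pull-back of $\eta$ to $\widetilde M$ is $\int_Fc$. This class is zero because $F$ is null-homologous in $X$. The adjoint group has no first integral cohomology, so $H^2(M',\Z)\to H^2(\widetilde M,\Z)$ is injective, and the claim follows.

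By (a) the last map in \eqref{eq:leray} therefore has a non-zero kernel. Hence $H^1(M',\F_p)$ has dimension at most one for every $p$, and so $\pi_1(M')$ is cyclic. The surjection $\pi_1(M_0)\to\pi_1(M)$ factors through $\pi_1(M')$, so $\pi_1(M)$ is also cyclic.

To see that it is infinite, consider the map $M\to\R/\Z$ given by the Chern--Simons invariant of the restriction to a fixed $S^3$. Rotating an instanton once around $S^1$ gives a loop in $M$ on which this map has degree $\pm k\neq0$. So $\pi_1(M)\cong\Z$.

\subsection{Maps with small monodromy}
\label{sec:small}

Assume now that $k\geq2$. Let $Y\subset V$ be the set of tuples over which the fibre of $\cU\to V$ is either empty or has monodromy group smaller than $W$. The complement of $Y$ is the set where the $W$ covering of the fibre is non-empty and connected, so it is constructible. It is also open in the usual topology, because a loop in one fibre persists in nearby fibres. So $Y$ is Zariski closed, and it is clearly $\Cstar$ invariant.

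We claim that $Y$ has codimension at least two. Otherwise it contains the zero set of a weighted homogeneous polynomial $\Phi$ of positive degree. By \eqref{eq:full} there is a map $g=(g_i)$ of degree $k-1$ with $W_g=W$. The function
$$
\ell\mapsto\Phi(\ell^{m_0}g_0,\dots,\ell^{m_r}g_r)
$$
is homogeneous of positive degree on the two dimensional space $H^0(\PP^1,\cO(1))$, so it vanishes at some $\ell\neq0$. But away from the zero of $\ell$ the tuple $(\ell^{m_i}g_i)$ defines the same map as $g$, so it does not lie in $Y$. This contradiction proves the claim.

The tuples with a common zero have codimension $r\geq2$ in $V$. Remove them and $Y$ from $V$, and let $B'$ be the quotient of what remains by $\Cstar$. Then $B'$ is the base of a $\Cstar$ bundle with $2$-connected total space, so it is simply connected and $\eta$ generates $H^2(B',\Z)\cong\Z$. This gives (a), and (b) follows from Section \ref{sec:stable}.

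\subsection{Invariant characters}

We continue to assume that $k\geq2$ and prove (c). Put $N=\Hom(Q,\F_p)$. Since $Q_W=0$ we have $N^W=0$.

Take $f\in V_0$ and let $\phi\colon\Gamma_f\to\F_p$ be invariant under monodromy. We have surjections
\begin{equation}
\label{eq:cycles}
H_1(f^{-1}(\cP_0),Q)=H^1_c(f^{-1}(\cP_0),Q)\to H^1(\PP^1,\Lambda)\to\Gamma_f
\end{equation}
which are compatible with moving $f$. So $\phi$ determines, and is determined by, a monodromy invariant class in $H^1(\C-f^{-1}(\Delta),N)$.

We first show that this class comes from $\cP_0$. The fibres of $\cU_0\to V_0$ have no $H^0$ with coefficients in $N$, so by the Leray spectral sequence the class extends to $H^1(\cU_0,N)$. By the Gysin sequence, the obstruction to extending it over a divisor in $\cU-\cU_0$ is a section of $N$ on a Zariski open part of that divisor. Each such divisor is the preimage of a divisor in $V$. By Section \ref{sec:small} its general fibre has monodromy group $W$, so the obstruction vanishes. Subsets of codimension two do not affect $H^1$, and we obtain a class in $H^1(\cU,N)=H^1(\Omega,N)$. Since $H^0(\cP_0,N)=0$, the Gysin sequence of the $\Cstar$ bundle $\Omega\to\cP_0$ shows that it is pulled back from $\cP_0$. So $\phi$ is induced by a cocycle
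$$
u\colon\pi_1(\cP_0)\to N .
$$

Let $m$ be a meridian of $\Delta$ with image $s_\alpha$ in $W$, and let $\lambda\in Q$ satisfy $\alpha(\lambda)=0$. If $m$ is a small loop about a point $z\in f^{-1}(\Delta)$ then, by \eqref{eq:stalk}, the cycle $m\otimes\lambda$ is the image of $\lambda$ under the connecting map $\Lambda_z\to H^1_c(f^{-1}(\cP_0),Q)$. It is therefore killed by \eqref{eq:cycles}, and $u(m)(\lambda)=0$. This condition is preserved by conjugating $m$, and $f$ crosses every component of $\Delta$, so it holds for all meridians. As $\alpha\colon Q\to\Z$ is onto, it says that
\begin{equation}
\label{eq:local}
u(m)\in\F_p\,\alpha .
\end{equation}

In particular $u(m^2)=u(m)+s_\alpha u(m)=0$. The elements $m^2$ are the meridians of the walls in $A$ and they act trivially on $N$. So $u$ descends to the quotient of $\pi_1(\cP_0)$ by the normal subgroup they generate, which is
$$
\pi_1(A)\rtimes W=(Q\otimes\Z^2)\rtimes W .
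$$
Every element of this group which acts as a reflection on the universal cover of $A$ is the image of a meridian, so \eqref{eq:local} applies to it.

For the simple reflections we thus have $u(s_i)\in\F_p\,\alpha_i$. The coboundary of $\nu\in N$ takes the value $-\nu(\alpha_i^\vee)\alpha_i$ on $s_i$, and the simple coroots are a basis of $Q$. After subtracting a coboundary we may therefore assume that $u$ vanishes on $W$. It is then determined by its restriction to $Q\otimes\Z^2$, which is a $W$ equivariant homomorphism.

Let $\alpha$ be a long root and $v\in\Z^2$. The composite of $s_\alpha$ with translation by $\alpha^\vee\otimes v$ is a reflection, so $u(\alpha^\vee\otimes v)\in\F_p\,\alpha$. The $W$ orbit of $\alpha^\vee$ generates $Q$. Hence $u$ is determined by two elements of $\F_p$, one for each basis vector of $\Z^2$, and (c) follows.

\subsection{Charge one}

Finally let $K=SU(n)$ with $n\geq3$ and let $k=1$. Here $\cP$ is the linear system $|n\cdot0|$ on $\Pic^0(E)$, the space $V$ consists of pairs of sections of $\cO(n\cdot 0)$, and a point of $B$ is a parametrised pencil. We have $\dim M=2n$ and $\dim B=2n-1$, so $\Gamma_f$ has rank two and (c) is immediate.

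The pairs of sections with a common divisor of degree two have dimension $2+2(n-2)$, and so have codimension two in $V$. Therefore the set of pencils whose base locus has degree at most one satisfies (a). Let $\Sigma\subset\Pic^0(E)$ be the circle formed by the restrictions of the degree zero line bundles on $X$. Define $B'$ by removing in addition the pencils with a base point on $\Sigma$. These form a closed real analytic subset of real codimension three, so (a) still holds.

It remains to check (b). A pencil without base points has transitive monodromy, so its lifts are stable vector bundles by Section \ref{sec:stable} and hence lie in $M$.

Suppose then that $f=e+g$, where $e\notin\Sigma$ and $g$ is a pencil of degree $n-1$ without base points. Extend $e$ to a line bundle $L$ on $X$ with
$$
-\deg\cO(F)<\deg L<0 .
$$
Choose an $(n-1)$st root of $L^{-1}$ and tensor it with a lift of the corresponding translate of $g$. This gives a bundle $\cW$ of rank $n-1$, charge one and determinant $L^{-1}$, which is regular on every fibre and is classified by $g$. It has no subsheaves of intermediate rank.

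The sheaf $\pi_*(\cW^*\otimes L)$ vanishes, and $R^1\pi_*(\cW^*\otimes L)$ has length one and is supported at the unique point $z$ with $e\in g(z)$. So there is an extension
$$
0\to L\to\cV\to\cW\to0
$$
which does not split on $\pi^{-1}(z)$. A semistable vector bundle of degree zero on $E$ is regular when it has at most one indecomposable summand for each point of $\Pic^0(E)$. On $\pi^{-1}(z)$ the extension lengthens the summand belonging to $e$, and on the other fibres it adds a new summand. So $\cV$ is a lift of $f$.

A non-zero proper saturated subsheaf $\cV'\subset\cV$ maps either to zero or to a subsheaf of full rank in $\cW$. In the first case $\cV'=L$, which has negative degree. In the second case $L'=(\cV/\cV')^{**}$ is a line bundle and $L\to L'$ is non-zero. This map is not an isomorphism, since the extension does not split, so it vanishes on a fibre. Hence $\deg L'\geq\deg L+\deg\cO(F)>0$, and again $\deg\cV'<0$. So $\cV$ is stable and (b) holds. We have now verified the criterion in all the cases of

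\begin{theorem}
\label{th:pi1}
Let $K$ be a compact, simple, simply connected Lie group which is not symplectic. If $k\geq2$, or if $K=SU(n)$ and $k\geq1$, then
$$
\pi_1M(K,k)\cong\Z .
$$
In these cases $H^1(M(K,k),\R)$ is spanned by the class of the Chern--Simons invariant on $S^3$.
\end{theorem}

\section{The theta angle}

Let $K=SU(n)$ with $n\geq3$. Consider an $SU(n)$ bundle on $S^2\times X$ carrying a family of irreducible instantons of charge $k$. The theta angle of \cite{Wit} multiplies its third Chern number, which is $2\int\ch_3$. By the index theorem $\int\ch_3$ is an integer. We will construct a family for which it is $\pm1$. Write $\sigma$ and $\tau$ for the classes dual to a point in $S^2$ and in $X$.

Suppose that $k\geq2$. By Section \ref{sec:stable} there is an $SL(n,\C)$ bundle $\cW$ of charge $k-1$ with no subsheaves of intermediate rank, whose restriction to some fibre $F$ is a sum of distinct line bundles $e_1,\dots,e_n$ of degree zero. Let $\lambda$ be a line bundle of degree one on $F$. Each $\Hom(e_i,\lambda)$ is one dimensional, and its non-zero elements vanish at a single point. These $n$ points are distinct, so a map $\cW|_F\to\lambda$ with at least two non-zero components is onto.

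As $n\geq3$ there is a line in $\PP\Hom(\cW|_F,\lambda)$ which avoids the $n$ coordinate points. Over this line the kernel of $\cW\to\cO(1)\boxtimes\lambda$ is a family of vector bundles. They have no subsheaves of intermediate rank, so they are stable. Tensoring with an $n$th root of $\cO(F)$ makes the determinant trivial. Since $F$ is null-homologous, the Chern character of the family is $\ch\cW-\tau(1+\sigma)$. So the charge is $k$ and $\int\ch_3=-1$.

Suppose that $k=1$. Take an irreducible $SU(n-1)$ instanton $\cW$ of charge one, which exists by Theorem \ref{th:conn}, and form $\cW\oplus\C$. The metric is conformally flat with positive scalar curvature, so the deformations of this instanton are unobstructed \cite{AHS}. By the index theorem the off-diagonal deformations form a copy of $\C^2$, on which the unitary automorphisms of the summand $\C$ act by scalars.

A small sphere in $\C^2$ consists of irreducible instantons. Dividing by the circle gives a family on the bundle $\cW\oplus\cO(\pm1)$ over $S^2\times X$. Pull this back by a map $S^2\to S^2$ of degree $\pm n$ and tensor with $\cO(-1)$. We obtain a family on the $SU(n)$ bundle $\cW(-1)\oplus\cO(n-1)$, which has $\ch_3=\sigma\tau$. Pulling these families back by self-maps of $S^2$ gives

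\begin{theorem}
\label{th:theta}
Let $n\geq3$ and $k\geq1$. Every integer occurs as $\int\ch_3$ for a family of irreducible $SU(n)$ instantons of charge $k$ on $S^3\times S^1$ parametrised by $S^2$.
\end{theorem}

\section{Conclusion}

We have not determined the fundamental group for the symplectic groups, or in charge one for groups other than $SU(n)$. For the symplectic groups $Q_W=\Z/2$, and the calculation of invariant characters breaks down at the prime two. These are exactly the groups with $\pi_4(K)\neq0$, so torsion is to be expected. In charge one the maps with small monodromy can form a divisor, as they do for $SU(n)$, and for the other groups this locus would have to be examined separately.

Theorem \ref{th:theta} shows that the second Betti number of $M(SU(n),k)$ is at least one when $n\geq3$, because the cubic characteristic class is defined rationally for $PU(n)$ bundles. The discussion in \cite{Wit} leads one to expect that it is exactly one. We have not proved this upper bound.

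\end{document}
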